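\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\renewcommand{\i}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\J}{\mathsf{J}}
\newcommand{\up}{{\Uparrow}}
\newcommand{\dn}{{\Downarrow}}

\title{\bf Exact correlation functions and critical exponents\\ of the twisted spin-one XYZ chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute correlation functions of the integrable spin-one XYZ chain at finite size, for arbitrary positive couplings and boundary conditions twisted by a rotation through $\pi$. The starting point is a recursion that yields every component of a zero-energy state. The square norm of this state is an elliptic version of the Izergin--Korepin determinant, and its one-site density matrix is a logarithmic derivative of Hankel determinants. The infinite-size limit gives closed formulas in terms of theta functions, and an exact order parameter that separates two coexisting ground states. On the critical XXZ line, with anisotropy $x=2\cos\gamma$ and anti-diagonal twist, we find the ground-state expectation of a string of $m$ operators $(s^+)^2$ for all $m$ and all lengths $N$. We prove that it decays as $N^{-m^2(1-2\gamma/\pi)}$ and determine the amplitude. These continuously varying exponents are those predicted by the $c=3/2$ superconformal field theory. No assumption on Bethe roots is made.

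\medskip\noindent Keywords: spin-one XYZ chain, correlation functions, critical exponents, alternating sign matrices, orthogonal polynomials.
\end{abstract}

\tableofcontents

\section{Introduction}

The ground state of a finite interacting spin chain is rarely known in closed form. The best studied exception is the spin-$\frac12$ XXZ chain at anisotropy $-1/2$, where Razumov and Stroganov \cite{RS} found the numbers of alternating sign matrices (ASMs) among the components. Some of its finite-size correlation functions are known exactly \cite{KMST,Can}. Because the anisotropy is fixed, these formulas cannot show how correlations depend on the coupling.

The integrable spin-one chains of Zamolodchikov and Fateev \cite{ZF,Fat} are not restricted in this way. Hagendorf \cite{H13} showed that they have a lattice supersymmetry for all couplings, and he constructed a zero-energy state of the XXZ chain with a diagonal twist \cite{H15}. Hagendorf and Morin-Duchesne \cite{HMD} added an anti-diagonal twist. They expressed norms, overlaps and a few components through weighted counts of ASMs with symmetries. Among the problems they left open are a formula for all components, the extension to the XYZ chain, and the computation of finite-size correlation functions. For the last problem, they asked in particular about large sizes and the relation to superconformal field theory.

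Earlier results on correlations in these chains concern mostly the infinite system. The massive XXZ chain was treated with vertex operators \cite{Idz,BW}. Multiple integrals for the massless chain were derived in \cite{Kit,DM}, and the one-point functions were evaluated in \cite{DS}. These derivations assume that the Bethe roots form strings, a step which is noted in \cite{Kit} not to be rigorous. Short-distance correlations of the isotropic chain were obtained from non-linear integral equations in \cite{KNS}. For the XYZ chain, a general trace formalism was set up in \cite{KKW}. Scaling dimensions on the critical line were predicted by Coulomb-gas and finite-size methods \cite{DSZ,AM}. We know of no earlier proof of a continuously varying exponent for a correlation function of the spin-one chain, and of no closed formula for the one-site density matrix of the XYZ chain.

In this paper we obtain both, from exact finite-size formulas. The main observation is simple. If the twisted transfer matrix annihilates a vector, then the monodromy matrix applied to that vector is traceless. A traceless $2\times2$ matrix is a spin one, so the result is a vector of a chain with one more site, and it is again annihilated by the transfer matrix. This creates the zero-energy state site by site. It also reduces its norm and certain correlation functions to Hankel determinants. In the XXZ case these are of the kind analysed by Riemann--Hilbert methods in \cite{BF,BL}. We use instead a direct comparison with classical orthogonal polynomials.

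Section~\ref{sec:results} defines the chain and states the results. In Section~\ref{sec:vertex} we construct the zero-energy state from the eight-vertex model, and in Section~\ref{sec:norm} we compute its norm. Section~\ref{sec:corr} treats the correlation functions and their limits. Section~\ref{sec:concl} lists what remains open. An asymptotic lemma on orthogonal polynomials is proved in Appendix~\ref{app}.

\section{The integrable spin-one XYZ chain}\label{sec:results}

This section contains the statements only. Section~\ref{sec:ham} describes the zero-energy state, Section~\ref{sec:sn} its norm, and Section~\ref{sec:cf} its correlation functions.

\subsection{Hamiltonians and zero-energy states}\label{sec:ham}

\paragraph{Definition.}
Let $V=\mathbb C^3$, with orthonormal basis $|1\rangle,|2\rangle,|3\rangle$ and spin operators $\langle b|s^a|c\rangle=-\i\epsilon_{abc}$. Letters $a,b,c$ that appear together and are not summed denote distinct elements of $\{1,2,3\}$. Given couplings $J_1,J_2,J_3>0$, put $x_a=J_bJ_c$ and $\Pi=J_1J_2J_3$. The Hamiltonian density of the XYZ chain \cite{Fat,H13} is
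\begin{equation}\label{eq:h}
\begin{aligned}
h|aa\rangle&=2x_a^2|aa\rangle-2x_ax_b|bb\rangle-2x_ax_c|cc\rangle,\\
h|ab\rangle&=(x_1^2+x_2^2+x_3^2)|ab\rangle+(x_a^2+x_b^2-x_c^2)|ba\rangle .
\end{aligned}
\end{equation}
Fix an axis $r\in\{1,2,3\}$ and let $\Omega=2|r\rangle\langle r|-1$ be the rotation through $\pi$ about it. On $V^{\otimes N}$, $N\ge2$, the Hamiltonian and the twisted translation are
\begin{equation}
H=\sum_{j=1}^{N-1}h_{j,j+1}+\Omega_1h_{N,1}\Omega_1,\qquad
S(v_1\otimes\dots\otimes v_N)=\Omega v_N\otimes v_1\otimes\dots\otimes v_{N-1}.
\end{equation}
For $J=(1,1,x/2)$ this is the XXZ Hamiltonian of \cite{HMD}. There, $r=3$ is the diagonal twist and $r=1$ the anti-diagonal twist.

\paragraph{Components.}
Let $\mathsf q_1,\mathsf q_2,\mathsf q_3$ be the quaternion units, $\mathsf q_1\mathsf q_2=\mathsf q_3$, and let $[\,\cdot\,]_b$ denote the coefficient of $\mathsf q_b$ in a quaternion. Define polynomials in $J$ with integer coefficients by $\psi_0=1$ and
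\begin{equation}\label{eq:rec}
\psi_{N+1}(b_1,\dots,b_N,b)=\sum_{c_1\ne b_1,\dots,c_N\neq b_N}\big[(\mathsf q_{b_N}\mathsf q_{c_N})\cdots(\mathsf q_{b_1}\mathsf q_{c_1})\mathsf q_r\big]_b\,J_{c_1}\cdots J_{c_N}\,\psi_N(c_1,\dots,c_N).
\end{equation}
Each bracket is $0$ or $\pm1$, so $\psi_N$ is a signed sum over triangular arrays of letters. We set
\begin{equation}
|\phi_N\rangle=\sum_{c_1,\dots,c_N}\sqrt{J_{c_1}\cdots J_{c_N}}\;\psi_N(c_1,\dots,c_N)\,|c_1\cdots c_N\rangle .
\end{equation}
For instance, $|\phi_1\rangle=\sqrt{J_r}|r\rangle$ and $|\phi_2\rangle=-J_r\sum_{b\neq r}J_b|bb\rangle$. By induction, only words with $\mathsf q_{c_1}\cdots\mathsf q_{c_N}=\pm\mathsf q_r^N$ occur.

\begin{theorem}\label{thm:state}
For all $J$, $r$ and $N\ge2$, the vector $|\phi_N\rangle$ is non-zero and satisfies $H|\phi_N\rangle=0$ and $S|\phi_N\rangle=(-1)^{N+1}|\phi_N\rangle$.
\end{theorem}

In the XXZ case, $|\phi_N\rangle$ is proportional to the vector $|\phi_{\rm D}\rangle$ or $|\phi_{\rm AD}\rangle$ of \cite{HMD}. Hence \eqref{eq:rec} gives all components of these vectors. The next statement is auxiliary. It says in which sense our correlation functions are those of ground states.

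\begin{proposition}\label{prop:gs}
(i) For all $J$ and $r$, every limit point of the states defined by $|\phi_N\rangle$, observed away from the twisted bond, is a translation-invariant ground state of the infinite chain.

(ii) For $J=(1,1,x/2)$ with $x>0$ and $r=1$, the vector $|\phi_N\rangle$ is the unique ground state of $H$.
\end{proposition}

Part (ii) is the case $x>0$ of Conjecture 2.7 in \cite{HMD}.

\subsection{Square norm}\label{sec:sn}

Let $\mathcal D=J_2J_3\partial_{J_1}+J_1J_3\partial_{J_2}+J_1J_2\partial_{J_3}$, and put $\mu_{2k}=\mathcal D^{2k}J_r$ and $\mu_{2k+1}=0$. The $\mu_{2k}$ are the Schett polynomials, see \cite{Dum}.

\begin{theorem}\label{thm:norm}
We have
\begin{equation}\label{eq:norm}
\|\phi_N\|^2=\frac{\det_{i,j=0}^{N-1}(\mu_{i+j})}{\prod_{k=0}^{N-1}k!^2}.
\end{equation}
\end{theorem}

For example, $\|\phi_3\|^2=J_3^3(J_1^2+J_2^2)(3J_1^2J_2^2+J_1^2J_3^2+J_2^2J_3^2)$ if $r=3$. Let $A(N;t)$ be the sum over $N\times N$ ASMs with a weight $t$ per entry $-1$. At $J=(1,1,x/2)$, the norm is $(x/2)^NA(N;x^2)$ for $r=3$, and the half-turn quotient $2^{-N}A^+_{\rm HT}(2N;x^2)/A(N;x^2)$ of \cite{Kup,HMD} for $r=1$. The two sum rules of \cite{H15,HMD} are thus specialisations of one polynomial.

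\subsection{Correlation functions}\label{sec:cf}

\paragraph{One-site density matrix.}
The restriction on the words in $|\phi_N\rangle$ makes the one-site density matrix diagonal. Its entries
\[
\rho_a(N)=1-\frac{\langle\phi_N|(s_j^a)^2|\phi_N\rangle}{\|\phi_N\|^2}
\]
do not depend on $j$. Let $E_n=\det_{i,j=0}^{n-1}(\mu_{2i+2j})$ and $O_n=\det_{i,j=0}^{n-1}(\mu_{2i+2j+2})$. Put
\[
\mathcal R_{2n}=O_n/E_n,\qquad \mathcal R_{2n+1}=E_{n+1}/O_n .
\]

\begin{theorem}\label{thm:rho}
For all $J$, $r$ and $N$, we have $\displaystyle \rho_a(N)=\frac{J_a}{N}\,\frac{\partial\log\mathcal R_N}{\partial J_a}$.
\end{theorem}

To describe the limit, we use the notation
\begin{equation}\label{eq:eta}
\begin{gathered}
I(\alpha_1,\alpha_2,\alpha_3)=\frac12\int_0^\infty\frac{\dd y}{\sqrt{(y+\alpha_1)(y+\alpha_2)(y+\alpha_3)}},\\
\eta=I(J_1^2,J_2^2,J_3^2),\qquad \kappa=\frac{\pi}{I(0,J_3^2-J_1^2,J_3^2-J_2^2)},
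\end{gathered}
\end{equation}
and the theta constants $\theta_2(p)=\sum_{k\in\mathbb Z+1/2}p^{k^2}$ and $\theta_3(p)=\sum_{k\in\mathbb Z}p^{k^2}$.

\begin{theorem}\label{thm:limit}
(i) Let $J_1\le J_2<J_3$. As $N\to\infty$ with fixed parity, $\rho_a(N)$ converges to
\begin{equation}\label{eq:limit}
\rho_a^{(j)}=J_a\frac{\partial}{\partial J_a}\log\left(\kappa\,\theta_j(e^{-\kappa\eta})^2\right).
\end{equation}
Here $j=3$ if $N$ is even and $r\ne3$, or if $N$ is odd and $r=3$. Otherwise $j=2$.

(ii) Let $J=(1,1,\cos\gamma)$ with $0<\gamma<\pi/2$. For every $r$, $\rho_3(N)\to\cot\gamma\,(1/\gamma-\cot\gamma)$.
\end{theorem}

Part (ii) proves the value found in \cite{DS} under the string hypothesis. Part (i) exhibits two different ground states of the infinite chain. Indeed, $\kappa\eta$ is homogeneous of degree zero and strictly decreasing in $J_1$ and $J_2$, so its derivative in $J_3$ is positive. Therefore the order parameter
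\begin{equation}
\rho_3^{(3)}-\rho_3^{(2)}=2J_3\,\partial_{J_3}\log(\theta_3/\theta_2)
\end{equation}
is strictly positive. Let $J_2\to J_3$ at fixed $J_1/J_3=\cos\gamma$. Then $\log(\theta_3/\theta_2)\sim4e^{-\pi^2/(\kappa\eta)}$, and the order parameter vanishes like $(J_3-J_2)^{\pi/(2\gamma)-1}$.

\paragraph{Critical exponents.}
Now let $J=(1,1,\cos\gamma)$ with $0<\gamma<\pi/2$, and $r=1$. The twist breaks the conservation of the magnetisation, so the operator $\mathcal O_j=\frac12(s^1_j+\i s^2_j)^2$, which turns spin $-1$ into spin $+1$, has a non-zero expectation. For $1\le m\le N$ we consider
\begin{equation}
C_{N,m}=\frac{|\langle\phi_N|\mathcal O_1\cdots\mathcal O_m|\phi_N\rangle|}{\|\phi_N\|^2}.
\end{equation}
Let $p_n$ be the orthonormal polynomials on $\mathbb R$ for the weight
\begin{equation}\label{eq:W}
W(s)=\frac{\cosh((\pi/2-\gamma)s)}{2\cosh(\pi s/2)},\qquad\text{and put}\qquad K_N(z,z')=\sum_{n=0}^{N-1}p_n(z)p_n(z').
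\end{equation}

\begin{theorem}\label{thm:main}
With $a_k=2k-1$, we have
\begin{equation}\label{eq:Cexact}
C_{N,m}=\frac{\prod_{j=0}^{2m-1}j!}{2^m(\sin\gamma)^{m^2}}\left(\prod_{j=N-m}^{N-1}\frac{j!}{(j+m)!}\right)\frac{\det_{k,l=1}^m K_N(\i a_k,-\i a_l)}{\prod_{k<l}(a_l-a_k)^2}.
\end{equation}
Let $\Delta=1-2\gamma/\pi$. For fixed $m$ and $N\to\infty$,
\begin{equation}\label{eq:Casym}
C_{N,m}=\frac{\prod_{k=1}^m\Gamma\big(\frac12+(k-\frac12)\Delta\big)^2}{(2\pi)^m\,\big((2N\Delta)^{\Delta}(1-\Delta)^{1-\Delta}\sin\gamma\big)^{m^2}}\,(1+o(1)).
\end{equation}
\end{theorem}

The $c=3/2$ theory assigns the dimension $n^2(\pi-2\gamma)/(4\pi)$ to the leading field of even magnetisation $n$ \cite{DSZ,AM}. For $n=2m$ this is the exponent $m^2\Delta$. As an illustration, take $\gamma=\pi/3$. For $N=1,\dots,4$, \eqref{eq:Cexact} gives $C_{N,1}=\frac12,\frac25,\frac7{20},\frac7{22}$. The products $N^{1/3}C_{N,1}$ are $0.5000$, $0.5040$, $0.5048$ and $0.5051$, and the limit is $0.5055$.

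\section{The vertex model}\label{sec:vertex}

We obtain the spin-one Lax operator by fusion in Section~\ref{sec:fusion}. Section~\ref{sec:tm} relates the transfer matrix to $H$ and constructs its null vector. Proposition~\ref{prop:gs} is proved in Section~\ref{sec:gs}. We work with distinct couplings. When couplings coincide, the elliptic functions degenerate and the formulas hold by continuity.

\subsection{$R$-matrices and fusion}\label{sec:fusion}

Let $\wp$ be the Weierstrass function whose values $e_a=\wp(\omega_a)$ at the half-periods satisfy $e_a-e_b=J_b^2-J_a^2$. The functions $y_a=\sqrt{\wp-e_a}=1/u+O(u)$ are odd and meromorphic. With $\eta$ as in \eqref{eq:eta},
\begin{equation}
y_a'=-y_by_c,\qquad y_a(\eta)=J_a,\qquad \wp'(\eta)=-2\Pi,\qquad \wp''(\eta)=2(x_1^2+x_2^2+x_3^2).
\end{equation}
The function $y_a$ is periodic under $2\omega_a$ and anti-periodic under $2\omega_b$ and $2\omega_c$. We say that such a function is \emph{of type $a$}. An entire function of type $a$ vanishes. We also put
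\begin{equation}
f_a(u)=\tfrac12\big(y_a(\eta+u)+y_a(\eta-u)\big).
\end{equation}

Baxter's $R$-matrix \cite{Bax}, in Sklyanin's form \cite{Skl}, is
\[
R(u)=\sum_{\alpha=0}^3R_\alpha(u)\,\sigma^\alpha\otimes\sigma^\alpha,\qquad R_0=1,\qquad R_a(u)=\frac{y_a(u+\eta/2)}{y_a(\eta/2)},
\]
where $\sigma^0=1$. It solves the Yang--Baxter equation. We have $R(0)=2P$ and $R(-\eta)=4P^-$, with $P$ the permutation and $P^-$ the antisymmetriser. Moreover, $R(u)R(-u)=n(u)$ is a scalar elliptic function with simple poles at $\pm\eta/2$ and simple zeros at $\pm\eta$.

\begin{lemma}\label{lem:logR}
Up to a multiple of the identity, $R(u)^{-1}R'(u)=\frac12\sum_af_a(u)\,\sigma^a\otimes\sigma^a$.
\end{lemma}
\begin{proof}
The coefficient of $\sigma^a\otimes\sigma^a$ on the left is of type $a$. The pole at $-\eta/2$ is scalar, because $(u+\eta/2)R(u)$ is invertible there. The other poles are at $\eta$ and $-\eta$, with residues $P^-$ and $1-P^-$. Since $P^-=\frac14(1-\sum_a\sigma^a\otimes\sigma^a)$, the coefficient has the same poles and residues as $f_a/2$.
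\end{proof}

Write $R(u)^{-1}=\sum_\beta\tilde R_\beta(u)\sigma^\beta\otimes\sigma^\beta$. We define a $2\times2$ matrix with entries acting on $X\in\mathrm{End}(\mathbb C^2)$ by
\begin{equation}\label{eq:calL}
\mathcal L(u,u')X=\sum_{\alpha,\beta}R_\alpha(u)\tilde R_\beta(u')\;\sigma^\beta\sigma^\alpha\otimes\sigma^\alpha X\sigma^\beta .
\end{equation}
The maps $X\mapsto-X\sigma^a$ obey the Pauli relations, and $\tilde R_a(u)=-R_a(u-\eta)/n(u)$. Hence $n(u')\mathcal L(u,u')$ is the product of $R(u'-\eta)$ and $R(u)$, acting on two copies of $\mathbb C^2$. In particular, $M(u)=\mathcal L(u-v,u-v')$ solves
\begin{equation}\label{eq:RLL}
R_{12}(u_1-u_2)M_1(u_1)M_2(u_2)=M_2(u_2)M_1(u_1)R_{12}(u_1-u_2).
\end{equation}
Taking the trace of the second factor in \eqref{eq:calL} gives
\begin{equation}\label{eq:trace}
(1\otimes\tr)\,\mathcal L(u,u)X=(\tr X)\,1 .
\end{equation}
So $\mathcal L(u,u)$ preserves the traceless matrices. We identify these with $V$ through $\sigma^a=\sqrt{J_a}\,|a\rangle$ and call the restriction $L(u)$. It is the three-dimensional representation of \cite{Skl}.

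\begin{lemma}\label{lem:L}
With $\J=\mathrm{diag}(J_1,J_2,J_3)$, we have
\begin{equation}\label{eq:L}
L(u)=\frac{\Lambda(u)}{\wp(\eta)-\wp(u)},\qquad \Lambda(u)=1\otimes\Pi\,\J^{-1}+\sum_ay_a(u)\,\sigma^a\otimes\J^{1/2}s^a\J^{1/2}.
\end{equation}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:logR}, $R(u)=P\exp\big(\frac u2\sum_aJ_a\sigma^a\otimes\sigma^a+O(u^3)\big)$ up to a scalar factor, which drops out of $L$. The only terms in $L(u)\sigma^c$ are $1\otimes\sigma^c$ and $\sigma^a\otimes\sigma^b$. Their coefficients are
\begin{align*}
R_0\tilde R_0+R_c\tilde R_c-R_a\tilde R_a-R_b\tilde R_b&=-x_cu^2+O(u^3),\\
\i\epsilon_{abc}(R_0\tilde R_a-R_a\tilde R_0-R_b\tilde R_c+R_c\tilde R_b)&=\i\epsilon_{abc}J_cu+O(u^2).
\end{align*}
The first is elliptic and the second is of type $a$. Both have at most simple poles at $\pm\eta$ and no others. After multiplication by $\wp(\eta)-\wp(u)$, the first is entire and equals $x_c$. The second has a single simple pole and equals $-\i\epsilon_{abc}J_cy_a(u)$.
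\end{proof}

We denote the residue of $\Lambda$ at zero by $\ell$, so that $L(u)=-u\ell+O(u^2)$. With $\mathsf q_a=-\i\sigma^a$,
\begin{equation}\label{eq:ell}
\ell\,\sigma^c=J_c\sum_{b\ne c}\mathsf q_b\mathsf q_c\otimes\sigma^b .
\end{equation}

\subsection{Transfer matrices and null vectors}\label{sec:tm}

The twisted monodromy matrix with inhomogeneities $w_1,\dots,w_N$, and its trace, are
\begin{equation}
M(u)=L_N(u-w_N)\cdots L_1(u-w_1)\,\sigma^r=\sum_{\alpha=0}^3M^\alpha(u)\sigma^\alpha,\qquad t(u)=\tr M(u)=2M^0(u).
\end{equation}
The matrix $M$ solves \eqref{eq:RLL}, so the $t(u)$ commute. We call a vector \emph{null} if all $t(u)$ annihilate it.

We recall the fusion relations \cite{KRS,KR}, which hold for any solution of \eqref{eq:RLL}. Setting $u_2=u_1+\eta$ gives
\[
P^-M_1(u)M_2(u+\eta)=M_2(u+\eta)M_1(u)P^-=d(u)P^- .
\]
The quantum determinant $d(u)$ therefore satisfies
\begin{equation}\label{eq:qdet}
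d(u)=M^0(u)M^0(u+\eta)-\sum_aM^a(u)M^a(u+\eta),
\end{equation}
and the same holds with the two arguments exchanged. It is multiplicative. It is scalar for $R$, hence for $\mathcal L$, and it equals $1$ for $\mathcal L(u,u)$ by \eqref{eq:trace}. For our monodromy matrix, $d=\det\sigma^r=-1$. The products $M_1(u)M_2(u+\eta)$ and $M_1(u-\eta)M_2(u)M_3(u+\eta)$ preserve the symmetric tensors. Their traces over these subspaces are
\begin{align}
t^{(2)}(u)&=t(u)t(u+\eta)-d(u),\label{eq:t2}\\
t^{(3)}(u)&=t(u-\eta)t(u)t(u+\eta)-d(u-\eta)t(u+\eta)-d(u)t(u-\eta).\label{eq:t3}
\end{align}

\begin{lemma}\label{lem:H}
For $w_1=\dots=w_N=0$ and $N\ge2$,
\[
t(u)t(u+\eta)+1=(-1)^{N+1}S\Big(1+\frac{u}{2\Pi}H+O(u^2)\Big).
\]
Hence $t(u)$ commutes with $S$ and $H$, and on null vectors $H=0$ and $S=(-1)^{N+1}$.
\end{lemma}
\begin{proof}
Identify $\mathbb C^2\otimes\mathbb C^2$ with $\mathrm{End}(\mathbb C^2)$ so that $A\otimes B$ acts as $X\mapsto AX\adj B$, where $\adj\sigma^a=-\sigma^a$. The symmetric tensors become $V$, and $\sigma^r\otimes\sigma^r$ becomes $-\Omega$. Let $\mathsf R(u)$ be the operator on $V\otimes V$ induced by $\Lambda_1(u)\Lambda_2(u+\eta)$. Write $y_a=y_a(u)$ and $z_a=y_a(u+\eta)$. By \eqref{eq:L}, its non-zero entries are
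\begin{align*}
\langle cc|\mathsf R|cc\rangle&=x_c^2+x_ay_az_a+x_by_bz_b,&
\langle bb|\mathsf R|cc\rangle&=x_c(y_cz_b-y_aJ_b-z_aJ_c),\\
\langle ca|\mathsf R|ca\rangle&=x_a^2+x_by_bz_b-x_cy_cz_c,&
\langle bc|\mathsf R|cb\rangle&=x_c(y_bz_c+y_aJ_c+z_aJ_b).
\end{align*}
Insert $y_a=1/u+O(u)$ and $z_a=J_a-ux_a+O(u^2)$, and compare with \eqref{eq:h}. This gives
\[
u\,\mathsf R(u)=P\Big(2\Pi+u\big(h-\textstyle\sum_ax_a^2\big)+O(u^2)\Big).
\]
We also have $u(\wp(\eta)-\wp(u))(\wp(\eta)-\wp(u+\eta))=-2\Pi+u\sum_ax_a^2+O(u^2)$. Thus $L_1(u)L_2(u+\eta)$ induces $-P(1+uh/(2\Pi)+O(u^2))$. The claim follows by taking the trace in \eqref{eq:t2}.
\end{proof}

The next lemma creates a site. We regard $M(v)$ as a map from $V^{\otimes N}$ to $V^{\otimes N}\otimes\mathrm{End}(\mathbb C^2)$. On the latter space we define
\begin{equation}\label{eq:teps}
t_\varepsilon(u)=\tr\big(\mathcal L(u-v,u-v-\varepsilon)M(u)\big).
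\end{equation}

\begin{lemma}\label{lem:create}
We have $t_0(u)M(v)=M(v)t(u)$. In particular, if $|\Phi\rangle$ is null, then $M(v)|\Phi\rangle$ is a null vector of the chain of $N+1$ sites with $w_{N+1}=v$.
\end{lemma}
\begin{proof}
Label the auxiliary space of $M(u)$ by $1$ and that of $M(v)$ by $2$. By \eqref{eq:calL},
\begin{equation}\label{eq:teps2}
t_\varepsilon(u)M_2(v)=\tr_1\big(R_{12}(u-v)M_1(u)M_2(v)R_{12}(u-v-\varepsilon)^{-1}\big).
\end{equation}
For $\varepsilon=0$, this equals $M_2(v)t(u)$ by \eqref{eq:RLL}. If $|\Phi\rangle$ is null, then $M(v)|\Phi\rangle$ is traceless and lies in $V^{\otimes(N+1)}$. On this subspace $t_0(u)$ is the transfer matrix of the longer chain.
\end{proof}

For $N=0$ we have $t=\tr\sigma^r=0$. Starting from $|\Phi_0\rangle=1$, we therefore obtain null vectors
\begin{equation}\label{eq:Phi}
|\Phi_{N+1}(w_1,\dots,w_{N+1})\rangle=\sum_a\sqrt{J_a}\,M^a(w_{N+1})|\Phi_N(w_1,\dots,w_N)\rangle\otimes|a\rangle .
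\end{equation}
Since $L(u)=-u\ell+O(u^2)$, the vector $|\Phi_N\rangle/\prod_{i<j}(w_i-w_j)$ is holomorphic at $w=0$. Its value there obeys \eqref{eq:Phi} with $M$ replaced by
\begin{equation}
\hat M=\ell_N\cdots\ell_1\sigma^r .
\end{equation}
By \eqref{eq:ell}, this recursion is \eqref{eq:rec}, so the value is $|\phi_N\rangle$. Thus $|\phi_N\rangle$ is a null vector of the homogeneous chain. With Lemma~\ref{lem:H}, this proves Theorem~\ref{thm:state}, except for $|\phi_N\rangle\neq0$. That is shown in Section~\ref{sec:norm}, which does not use Section~\ref{sec:gs}.

\subsection{Ground states}\label{sec:gs}

\begin{proof}[Proof of Proposition~\ref{prop:gs}]
(i) We use the supercharge of \cite{H13}. With $\mathfrak q|c\rangle=x_c\sum_{a,b}\epsilon_{abc}|ab\rangle$, \eqref{eq:h} reads
\[
h=\mathfrak q\mathfrak q^\dagger-(\mathfrak q^\dagger\otimes1)(1\otimes\mathfrak q)-(1\otimes\mathfrak q^\dagger)(\mathfrak q\otimes1)+\tfrac12(\mathfrak q^\dagger\mathfrak q\otimes1+1\otimes\mathfrak q^\dagger\mathfrak q).
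\]
Let $Q=\sum_j(-1)^j\mathfrak q_j$ on an open chain. In $Q^\dagger Q+QQ^\dagger$ the distant terms cancel in pairs, and what is left is $\sum_{j<N}h_{j,j+1}+\frac12(\mathfrak q^\dagger\mathfrak q)_1+\frac12(\mathfrak q^\dagger\mathfrak q)_N$. Hence every translation-invariant state of the infinite chain has $\langle h\rangle\ge0$. By Theorem~\ref{thm:state}, our limit points are translation-invariant with $\langle h\rangle=0$. They minimise the mean energy and are thus ground states \cite[Theorem 6.2.58]{BR}.

(ii) Use the basis $|\up\rangle,|\dn\rangle=(|1\rangle\pm\i|2\rangle)/\sqrt2$ and $|0\rangle=|3\rangle$. The off-diagonal entries of $h$ are $1$ for exchanging $0$ with a non-zero spin, $-1$ for $\up\dn\leftrightarrow\dn\up$, and $-x$ for $\up\dn,\dn\up\leftrightarrow00$. The twist exchanges $|\up\rangle$ with $|\dn\rangle$ and changes the sign of $|0\rangle$.

Let $n_0$ and $n_\dn$ count the spins $0$ and $\dn$ in a configuration. Let $\iota$ count the pairs in which a non-zero spin lies to the left of a zero. Multiply each basis vector by $(-1)^\iota$, and for even $N$ also by $(-1)^{n_\dn+\lfloor n_0/2\rfloor}$. Then the off-diagonal entries of $h_{j,j+1}$ are non-positive for $j<N$, and $S$ is $(-1)^{N+1+n_0}$ times a permutation matrix. The twisted bond is $S^{-1}h_{1,2}S$, so its off-diagonal entries are non-positive too.

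The moves above connect all configurations with a given parity of $n_0$. By the Perron--Frobenius theorem, each parity sector has a unique ground state. It has $S=(-1)^{N+1}$ in the even sector and $S=(-1)^N$ in the odd sector.

Let $\mathcal E$ be the subspace with $n_0$ even and $S=(-1)^{N+1}$. It contains $|\phi_N\rangle$, and the lowest eigenvalue of $H$ on $\mathcal E$ is simple for every $x>0$. As $x\to\infty$, $h/x^2$ tends to a non-negative diagonal matrix that vanishes only on $\up\dn$, $\dn\up$ and $00$. The kernel of $\lim H/x^2$ in $\mathcal E$ is a line. It is spanned by $|0\cdots0\rangle$ for even $N$ and by one combination of the N\'eel states for odd $N$. So the eigenvalue $0$ is the lowest on $\mathcal E$ for large $x$. The set of $x>0$ with this property is closed. It is also open, because the lowest eigenvalue is simple and $0$ is always an eigenvalue. Hence $|\phi_N\rangle$ is the ground state of the even sector for all $x>0$.

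The ground state $|\chi\rangle$ of the odd sector is not null, by Lemma~\ref{lem:H}. The operator $t(u)$ anticommutes with the global rotation through $\pi$ about axis $3$, so it changes the parity of $n_0$. Some $t(u)|\chi\rangle$ is therefore a non-zero vector in the even sector, with the same energy as $|\chi\rangle$ and with $S=(-1)^N$. It is orthogonal to $|\phi_N\rangle$, so this energy is positive.
\end{proof}

We record two consequences. First, $H$ is polynomial in $J$ and covariant under permutations of the axes. So for every $r$,
\begin{equation}\label{eq:unique}
\ker H=\mathbb C|\phi_N\rangle\quad\text{for all $J$ outside a proper algebraic subset.}
\end{equation}
Second, (ii) identifies $|\phi_N\rangle$ with $|\phi_{\rm AD}\rangle$ up to a factor. For $r=3$, the same limit $x\to\infty$ shows that the vectors with $H=0$ and $S=(-1)^{N+1}$ form a line for all but finitely many $x$. This identifies $|\phi_N\rangle$ with $|\phi_{\rm D}\rangle$ up to a factor.

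\section{Quadratic sum rules}\label{sec:norm}

We first compute the norm of the inhomogeneous null vector and then let the inhomogeneities tend to zero.

\subsection{Inhomogeneous case}

Transposition in $V$ maps $L(u)$ to $L(-u)$. Hence $\langle\Phi_N|=|\Phi_N(-w_1,\dots,-w_N)\rangle^t$ is a left null vector. By \eqref{eq:Phi}, the quantity $Z_N=\langle\Phi_N|\Phi_N\rangle$ satisfies
\begin{equation}\label{eq:Zrec}
Z_{N+1}=\sum_aJ_a\langle\Phi_N|M^a(w_{N+1})M^a(w_{N+1})|\Phi_N\rangle .
\end{equation}

\begin{lemma}\label{lem:reg}
On symmetric tensors, $L_1(u-\eta)L_2(u)L_3(u+\eta)$ is regular at $u=0$.
\end{lemma}
\begin{proof}
The product of the three denominators in \eqref{eq:L} has a finite non-zero limit. It suffices to show that $\Lambda_1(-\eta)\ell_2\Lambda_3(\eta)$ vanishes between $\langle p|^{\otimes3}$ and $|p'\rangle^{\otimes3}$ for all $p,p'\in\mathbb C^2$. Put $z_\alpha=\langle p|\sigma^\alpha|p'\rangle$ and $\mathsf z=\sum_az_as^a$. Then $z_0^2=\sum_az_a^2$, so $\mathsf z^3=z_0^2\mathsf z$. By \eqref{eq:L},
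\[
\langle p|\Lambda(\pm\eta)|p'\rangle=\Pi\,\J^{-1/2}(z_0\pm\mathsf z)\J^{-1/2},\qquad\langle p|\ell|p'\rangle=\J^{1/2}\mathsf z\,\J^{1/2}.
\]
The product is $\Pi^2\J^{-1/2}(z_0-\mathsf z)\mathsf z(z_0+\mathsf z)\J^{-1/2}=0$.
\end{proof}

\begin{proposition}\label{prop:det}
We have $Z_N=\det_{i,j=1}^Nf_r(w_i-w_j)$.
\end{proposition}
\begin{proof}
We argue by induction, with generic $w_j$ and $v$. Consider
\[
Y(u)=\sum_af_a(u-v)\langle\Phi_N|M^a(u)M^a(v)|\Phi_N\rangle .
\]
A contraction of this kind with $R^{-1}R'$ is familiar from the spin-$\frac12$ chain, see \cite{BJMST}. Since $L(u+2\omega_c)=\sigma^cL(u)\sigma^c$, the function $Y$ is of type $r$. It vanishes at $u=w_j$, because $L(0)=0$. Its poles are at most simple and lie at $v\pm\eta$ and $w_j\pm\eta$.

By \eqref{eq:qdet}, $\sum_a\langle\Phi_N|M^a(v\pm\eta)M^a(v)|\Phi_N\rangle=Z_N$. So $Y(u)-Z_Nf_r(u-v)$ is regular at $v\pm\eta$.

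Next we show that the residues at $w_j+\eta$ and $w_j-\eta$ are opposite. Put $|A\rangle=M(v)|\Phi_N\rangle$ and $\langle B|=\langle\Phi_N|\otimes\tr$. Lemma~\ref{lem:create} gives $t_0(u)|A\rangle=0$, and \eqref{eq:trace} gives $\langle B|t_0(u)=0$. From \eqref{eq:teps2} and Lemma~\ref{lem:logR},
\[
\partial_\varepsilon\langle B|t_\varepsilon(u)|A\rangle\big|_{\varepsilon=0}=\langle\Phi_N|\tr_{12}\big(M_1(u)M_2(v)(R^{-1}R')_{12}(u-v)\big)|\Phi_N\rangle=2Y(u).
\]
Now form the fused transfer matrix \eqref{eq:t3} for the monodromy matrix in \eqref{eq:teps}. It is the trace of a product of fused Lax operators, so it is regular at $u=w_j$ for small $\varepsilon$ by Lemma~\ref{lem:reg}. Differentiate it at $\varepsilon=0$ between $\langle B|$ and $|A\rangle$. The cubic term and the derivatives of $d$ drop out, because a factor $t_0$ meets $\langle B|$ or $|A\rangle$. As $d=-1$ at $\varepsilon=0$, the result is $2Y(u+\eta)+2Y(u-\eta)$. This is therefore regular at $u=w_j$, as claimed.

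It follows that $Y(u)=Z_Nf_r(u-v)+\sum_jc_jf_r(u-w_j)$ for some constants $c_j$. The matrix $F=(f_r(w_i-w_j))_{i,j}$ is invertible for generic $w$, as Section~\ref{sec:hom} shows independently. The conditions $Y(w_i)=0$ fix the $c_j$ and give
\[
Y(v)=Z_N\Big(f_r(0)-\sum_{i,j}f_r(v-w_i)(F^{-1})_{ij}f_r(w_j-v)\Big).
\]
Since $f_a(0)=J_a$, the left side is $Z_{N+1}$ at $w_{N+1}=v$, by \eqref{eq:Zrec}. Since $Z_N=\det F$, the right side is the determinant of size $N+1$.
\end{proof}

In the XXZ limit, $f_3$ is the kernel of the Izergin--Korepin determinant \cite{ICK} and $f_1$ is Kuperberg's half-turn kernel \cite{Kup}. Lemma~\ref{lem:logR} shows where these six-vertex kernels come from: they are components of the logarithmic derivative of the $R$-matrix.

\subsection{Homogeneous limit}\label{sec:hom}

We have $f_r^{(k)}(0)=\mu_k$. Divide both sides of Proposition~\ref{prop:det} by $\prod_{i\ne j}(w_i-w_j)$ and let $w\to0$. The left side tends to $\|\phi_N\|^2$ and the determinant tends to the right side of \eqref{eq:norm}. This proves Theorem~\ref{thm:norm}.

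To see that the Hankel determinant is positive, order the couplings as $J_1<J_2<J_3$. Then $y_1,y_2,y_3$ are rescalings of the Jacobi functions $\mathrm{cs},\mathrm{ds},\mathrm{ns}$. Their real half-period is $\omega=\omega_1>\eta$, and their imaginary half-period is $\i\pi/\kappa$. The Fourier series of these functions along $\omega+\i\mathbb R$ give
\begin{equation}\label{eq:measure}
f_r(u)=\kappa\sum_ke^{\kappa ku}\,W(\kappa k),\qquad
W(s)=\begin{cases}\dfrac{\sinh((\omega-\eta)s)}{2\sinh\omega s},&r=1,\\[3mm]\dfrac{\cosh((\omega-\eta)s)}{2\cosh\omega s},&r=2,3.\end{cases}
\end{equation}
The sum runs over $\mathbb Z$ if $r=3$ and over $\mathbb Z+\frac12$ otherwise. For $J_1=J_2$ one has $\omega=\infty$. For $J_2=J_3$ one has $\kappa=0$, and the sum becomes an integral over $s$. In all cases the $\mu_k$ are the moments of a positive measure with infinite support. Hence $\|\phi_N\|^2>0$, which completes the proof of Theorem~\ref{thm:state}.

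We now return to the XXZ labelling. For $J=(1,1,\cos\gamma)/\sin\gamma$ we have
\[
y_1=y_2=1/\sin,\qquad y_3=\cot,\qquad \eta=\gamma,\qquad \omega=\pi/2 .
\]
For the twists $r=1,2$ the measure is $W(s)\dd s$ with $W$ as in \eqref{eq:W}. For $r=3$ it is the same with $\sinh$ in place of $\cosh$.

\section{Correlation functions}\label{sec:corr}

In Section~\ref{sec:one} we differentiate the recursion with respect to the couplings. Section~\ref{sec:thermo} takes the infinite-size limit of the result, and Section~\ref{sec:string} proves Theorem~\ref{thm:main}.

\subsection{One-site density matrix}\label{sec:one}

Let $\hat t=\tr\hat M$ and $U=\sum_a\sqrt{J_a}\,\hat M^a\otimes|a\rangle$, so that $|\phi_{N+1}\rangle=U|\phi_N\rangle$.

\begin{lemma}\label{lem:iso}
For generic $J$ and all $|\chi\rangle\in\ker\hat t$,
\[
\frac{\langle\phi_{N+1}|U|\chi\rangle}{\|\phi_{N+1}\|^2}=\frac{\langle\phi_N|\chi\rangle}{\|\phi_N\|^2}.
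\]
\end{lemma}
\begin{proof}
For $N\le1$ the kernel is spanned by $|\phi_N\rangle$, so let $N\ge2$. Take $w=0$ and $u$ real. The entries of $L(u)$ are real quaternions, so $t(u)$ is purely imaginary and $t(u)^\dagger=-t(-u)$. These operators commute with $\hat t$ and preserve $\mathcal N=\ker\hat t$. The orthogonal complement of $\sum_ut(u)\mathcal N$ in $\mathcal N$ consists of null vectors. By Lemma~\ref{lem:H} and \eqref{eq:unique}, it is $\mathbb C|\phi_N\rangle$.

The claim is clear for $|\chi\rangle=|\phi_N\rangle$. Let $|\chi\rangle=t(u)|\chi'\rangle$ with $|\chi'\rangle\in\mathcal N$. The leading order of Lemma~\ref{lem:create} as $v\to0$ gives $U|\chi\rangle=t(u)U|\chi'\rangle$, with the transfer matrix of $N+1$ sites on the right. Both sides of the claim then vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rho}]
Let $\delta=J_a\partial_{J_a}$ and $\mathsf n=\sum_j|a\rangle\langle a|_j$. By \eqref{eq:L}, each of $\hat t$ and $U$ is a $J$-independent operator multiplied on both sides by tensor powers of $\J^{1/2}$. Applying $\delta$ to $\hat t|\phi_N\rangle=0$ and to $|\phi_{N+1}\rangle=U|\phi_N\rangle$ therefore gives
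\[
|\chi\rangle:=(\delta+\tfrac12\mathsf n)|\phi_N\rangle\in\ker\hat t,\qquad\delta|\phi_{N+1}\rangle=\tfrac12\mathsf n|\phi_{N+1}\rangle+U|\chi\rangle .
\]
Pair the second equation with $\langle\phi_{N+1}|$ and use Lemma~\ref{lem:iso}. The result is
\begin{equation}\label{eq:rhorec}
(N+1)\rho_a(N+1)+N\rho_a(N)=\delta\log\frac{\|\phi_{N+1}\|^2}{\|\phi_N\|^2}.
\end{equation}
It extends to all $J$ by continuity. The determinant in \eqref{eq:norm} equals $E_{\lceil N/2\rceil}O_{\lfloor N/2\rfloor}$, so the right side is $\delta\log(\mathcal R_{N+1}\mathcal R_N)$. The theorem follows by induction from $\mathcal R_0=1$.
\end{proof}

For the XXZ chain with $r=3$, \eqref{eq:rhorec} has a combinatorial reading. Its right side for $a=3$ is the increase, from size $N$ to size $N+1$, of the mean number of non-zero entries of an ASM weighted by $x^2$ per entry $-1$.

\subsection{Infinite-size limit}\label{sec:thermo}

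\begin{proof}[Proof of Theorem~\ref{thm:limit}(i)]
Put $g=\kappa\eta$ and $\varpi=e^{-\kappa\omega}\in[0,e^{-g})$. Like $\kappa$, these are smooth functions of $J$, also at $J_1=J_2$. The weights in \eqref{eq:measure} are
\[
W(\kappa k)=\frac{e^{-g|k|}\pm\varpi^{2|k|}e^{g|k|}}{2(1\pm\varpi^{2|k|})}=\frac{e^{V_k}}{4\cosh gk},
\]
with the minus sign for $r=1$. The sequences $V_k$, $\partial_gV_k$ and $\partial_\varpi V_k$ decay exponentially. By scaling, $\mathcal R_N=\kappa^N\tilde{\mathcal R}_N$, where $\tilde{\mathcal R}_N$ is built from the moments $\sum_kk^jW(\kappa k)$ and depends only on $g$ and $\varpi$. A superscript $0$ will refer to $V=0$.

The weights $1/\cosh gk$ are the Fourier coefficients of $\mathrm{cn}$ (for half-integer $k$) and $\mathrm{dn}$ (for integer $k$) with nome $e^{-g}$. Their orthogonal polynomials are those of Stieltjes and Carlitz \cite{Car,FF}. Let $\mathsf h_j$ be the square norms of the monic polynomials. For half-integer $k$,
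\[
\mathsf h_0=\tfrac\pi4\theta_2^2/\tfrac{\pi}{1}\cdot\mathrm{const},\qquad
\frac{\mathsf h_{2j-1}}{\mathsf h_{2j-2}}=\frac{(2j-1)^2\theta_3^4}4,\qquad\frac{\mathsf h_{2j}}{\mathsf h_{2j-1}}=\frac{(2j)^2\theta_2^4}4 ,
\]
that is, $\mathsf h_0$ is a numerical multiple of $\theta_2^2$. For integer $k$, $\theta_2$ and $\theta_3$ are exchanged. Since $E_n=\mathsf h_0\mathsf h_2\cdots\mathsf h_{2n-2}$ and $O_n=\mathsf h_1\mathsf h_3\cdots\mathsf h_{2n-1}$, we find that $\tilde{\mathcal R}_N^0$ is a numerical constant times $\theta_j^{2N}$, with $j$ as in the theorem.

Let $F_n$ be either of the rescaled determinants $E_n$, $O_n$. By Theorem~\ref{thm:rho}, it remains to show that both partial derivatives of $\log(F_n/F_n^0)$ are $o(n)$.

By Heine's formula, $F_n$ is the partition function of $n$ particles at distinct non-negative sites $k_i$. Denote expectations by $\mathbb E$, and by $\mathbb E^0$ for $V=0$. Each site holds at most one particle, so any sum over the particles of a summable function is bounded. Hence
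\[
\partial_\varpi\log F_n=O(1),\qquad\partial_g\log(F_n/F_n^0)=\mathbb E^0X-\mathbb EX+O(1),\qquad X=\sum_ik_i\tanh gk_i .
\]
The explicit norms give $\mathrm{Var}^0X=\partial_g^2\log F_n^0+O(1)=O(n^2)$.

The density of $\mathbb E$ with respect to $\mathbb E^0$ is $\mathsf D=e^{\sum_iV_{k_i}}/\mathbb E^0e^{\sum_iV_{k_i}}$, and it is bounded uniformly in $n$. Under $\mathbb E^0$, the probability that a given site is occupied is a diagonal entry of the projection onto the first $n$ even (or odd) polynomials. The weight decays exponentially, so polynomials are dense, and this probability tends to $1$ at every site of positive weight. Thus $\sum_iV_{k_i}$ converges in probability to a constant, and $\mathbb E^0(\mathsf D-1)^2\to0$. By the Cauchy--Schwarz inequality,
\[
|\mathbb EX-\mathbb E^0X|=|\mathbb E^0(\mathsf D-1)(X-\mathbb E^0X)|=o(n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}(ii)]
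At $J=(1,1,\cos\gamma)$, scaling gives $\mathcal R_N=(\sin\gamma/\gamma)^N\tilde{\mathcal R}_N$. Here $\tilde{\mathcal R}_N$ is built from the weight $\tilde W(s)=W(s/\gamma)$. We have $J_3\partial_{J_3}=-\cot\gamma\,\partial_\gamma$, and the prefactor produces the stated limit. We must show that $\partial_\gamma\log\tilde{\mathcal R}_N=o(N)$.

The function $b=\partial_\gamma\log\tilde W$ is bounded and vanishes at infinity. Let $\tilde K_N$ be the kernel of the first $N$ orthonormal polynomials for $\tilde W$. Differentiating the two Gram determinants gives
\[
|\partial_\gamma\log\tilde{\mathcal R}_N|\le\int\tilde K_N(s,s)\tilde W(s)|b(s)|\,\dd s .
\]
The ratio of $\tilde W$ to $1/\cosh s$ is bounded above and below. By the extremal property of the kernel on the diagonal, we may replace $\tilde W$ by $1/\cosh s$ at the cost of a constant. Its orthonormal polynomials are multiples of the polynomials $P_n(s/\pi)$ of Appendix~\ref{app}, which tend to zero locally uniformly on $\mathbb R$. The $n$-th term of the integral therefore tends to zero, and the sum of $N$ terms is $o(N)$.
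\end{proof}

\subsection{Strings on the critical line}\label{sec:string}

We take $r=1$ and $J=(1,1,\cos\gamma)/\sin\gamma$. This rescaling of $J$ does not affect $C_{N,m}$. Put $n=N-m$. For a weight $W$, let $\mathcal H_n[W]$ be the $n\times n$ Hankel determinant of its moments. On $n$ sites, write
\[
\sin(u-w_n)\Lambda_n(u-w_n)\cdots\sin(u-w_1)\Lambda_1(u-w_1)=\begin{pmatrix}A(u)&B(u)\\C(u)&D(u)\end{pmatrix}.
\]
Up to a constant and the phases of the basis vectors, this is the ten-vertex monodromy matrix of \cite{HMD} at $q=e^{\i\gamma}$. The transfer matrix $t(u)$ is proportional to $B(u)+C(u)$.

We use the following result of \cite[Proposition 3.2 and the proof of Proposition 4.1]{HMD}, which rests on the separation of variables of \cite{NT}. Let $w$ be generic. Then the left and right null vectors are unique up to factors. The $D(u)$ have a common eigenbasis labelled by $\varepsilon\in\{-1,0,1\}^n$, with eigenvalues
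\[
\prod_{j=1}^n\frac{\sin(u-w_j+\varepsilon_j\gamma)}{\sin^2\gamma}.
\]
Expand the scalar product of the two null vectors in this basis. The term $\varepsilon$ vanishes if some $\varepsilon_j$ is zero. Otherwise it equals
\begin{equation}\label{eq:sov}
\det_{i,j=1}^n\left(\frac1{\sin(\gamma+\varepsilon_i(w_i-w_j))}\right)
\end{equation}
times a factor independent of $\varepsilon$.

\begin{lemma}\label{lem:D}
Let $\pi_m(s)=\prod_{k=1}^m(s^2+a_k^2)$. At $w=0$,
\[
\frac{\langle\phi_n|D(0)^{2m}|\phi_n\rangle}{\|\phi_n\|^2}=\frac{\mathcal H_n[\pi_mW]}{\mathcal H_n[W]}\prod_{j=0}^{n-1}\frac{j!}{(2m+j)!}.
\]
\end{lemma}
\begin{proof}
Multiply \eqref{eq:sov} by the eigenvalue of $D(0)^{2m}$ and sum over $\varepsilon$ row by row. From row $i$ extract the factor $\big(\sin(\gamma+w_i)\sin(\gamma-w_i)/\sin^2\gamma\big)^{2m}$, which tends to $1$. The expectation is then the limit as $w\to0$ of $\Xi_m/\Xi_0$, where
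\[
\Xi_m=\det_{i,j=1}^n\big(G_m(w_i+\gamma,w_j)-G_m(w_i-\gamma,w_j)\big),\qquad G_m(z,w)=\frac1{\sin^{2m}z\,\sin(z-w)} .
\]
In the limit, column $j+1$ is replaced by the coefficient of $w^j$ in $G_m$. Up to a combination of earlier columns, this coefficient is
\[
\frac{\cot^jz}{\sin^{2m+1}z}\quad\text{or, equivalently,}\quad\frac{(2m)!}{(2m+j)!}(-\partial_z)^j\frac1{\sin^{2m+1}z}.
\]
From $(\partial_z^2+p^2)\sin^{-p}z=p(p+1)\sin^{-p-2}z$ we get $(2m)!\sin^{-2m-1}z=\pi_m(\partial_z)(1/\sin z)$. Moreover,
\[
\frac1{\sin(u+\gamma)}-\frac1{\sin(u-\gamma)}=2f_1(u)=2\int e^{su}W(s)\,\dd s .
\]
So the leading term of $\Xi_m$ is $\mathcal H_n[\pi_mW]/\prod_{j<n}(2m+j)!$, times a factor independent of $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $|\phi_N\rangle$ is an eigenvector of $S$, we may place the string on the last $m$ sites. Up to a sign, $\mathcal O=|\up\rangle\langle\dn|$. The off-diagonal entries of $\hat M$ are $A(0)$ and $D(0)$, and $\frac12(\sigma^1\pm\i\sigma^2)$ corresponds to $\sqrt{J_1/2}\,|\up\rangle$ and $\sqrt{J_1/2}\,|\dn\rangle$, respectively. Furthermore,
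\[
\langle\up|\ell_{11}=J_1\langle\up|,\qquad\langle\up|\ell_{12}=0,\qquad\langle\dn|\ell_{22}=J_1\langle\dn|,\qquad\langle\dn|\ell_{21}=0 .
\]
Apply the recursion $m$ times and project the last $m$ sites. The projections of $|\phi_N\rangle$ onto $\up\cdots\up$ and $\dn\cdots\dn$ are
\[
2^{-m/2}J_1^{m^2/2}A(0)^m|\phi_n\rangle\qquad\text{and}\qquad2^{-m/2}J_1^{m^2/2}D(0)^m|\phi_n\rangle .
\]
Taking the adjoint of each entry of $\ell$ gives $-\sigma^2\ell\sigma^2$, so $A(0)^\dagger=(-1)^nD(0)$. Hence
\[
C_{N,m}=\frac{|\langle\phi_n|D(0)^{2m}|\phi_n\rangle|}{2^m(\sin\gamma)^{m^2}\|\phi_N\|^2}
=\frac{\prod_{j=0}^{2m-1}j!}{2^m(\sin\gamma)^{m^2}}\left(\prod_{j=n}^{N-1}\frac{j!}{(j+m)!}\right)\frac{\mathcal H_n[\pi_mW]}{\mathcal H_N[W]},
\]
by Lemma~\ref{lem:D} and Theorem~\ref{thm:norm}.

Now $\mathcal H_n[\pi_mW]$ is the Gram determinant of the polynomials $s^j\prod_k(s-\i a_k)$ with $j<n$. Together with $1,\dots,s^{m-1}$, they have Gram determinant $\mathcal H_N[W]$. Among polynomials of degree less than $N$, their orthogonal complement is spanned by the $K_N(\cdot,-\i a_k)$. The projections of $1,\dots,s^{m-1}$ onto this complement have Gram determinant $\prod_{k<l}(a_l-a_k)^2/\det K_N(\i a_k,-\i a_l)$. This proves \eqref{eq:Cexact}.

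By Lemma~\ref{lem:szego} and Cauchy's determinant,
\[
\frac{\det K_N(\i a_k,-\i a_l)}{\prod_{k<l}(a_l-a_k)^2}\sim\frac{\prod_kB_N(a_k)^2}{\pi^m\prod_{k,l}(a_k+a_l)},\qquad\prod_{k,l=1}^m(a_k+a_l)=2^{m^2}\frac{\prod_{j<2m}j!}{\prod_{j<m}j!^2}.
\]
Finally, $\sum_ka_k=m^2$ and $\prod_{j=n}^{N-1}j!/(j+m)!\sim N^{-m^2}$. Substitution into \eqref{eq:Cexact} gives \eqref{eq:Casym}.
\end{proof}

\section{Conclusion}\label{sec:concl}

A single recursion produces a zero-energy state of the spin-one XYZ chain for every length, every positive choice of couplings and each of the three twists. From it we derived the norm, the one-site density matrix and an exact order parameter. On the critical line, we obtained an infinite family of exponents together with their amplitudes.

Several questions are not settled here. The sum \eqref{eq:rec} has signs, so it does not yet describe each component as a positive count of ASM-like objects. The exponents in Theorem~\ref{thm:main} govern the dependence on $N$ of expectations in the twisted chain. We have not proved the corresponding decay of two-point functions with the distance. Apart from Proposition~\ref{prop:gs}(ii), we do not claim that $|\phi_N\rangle$ is the lowest state of the finite chain.

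The recursion expresses every $m$-site density matrix through expectations of $2m$ monodromy entries in $|\phi_{N-m}\rangle$. Evaluating these in general would give all local correlation functions. It would also be natural to fuse the vectors \eqref{eq:Phi}, in order to reach chains of any integer spin.

\appendix
\section{Asymptotics of the kernel}\label{app}

Let $W$ and $K_N$ be as in \eqref{eq:W}. Put $\nu=\gamma/\pi$, $\Delta=1-2\nu$ and $\beta^2=\Delta^\Delta(1-\Delta)^{1-\Delta}$.

\begin{lemma}\label{lem:szego}
For $a,b>0$ and $N\to\infty$,
\[
K_N(\i a,-\i b)\sim\frac{B_N(a)B_N(b)}{\pi(a+b)},\qquad B_N(a)=\left(\frac{(2N)^\nu}\beta\right)^{a}\frac{\Gamma((1+\Delta a)/2)}{\Gamma((1+a)/2)}.
\]
\end{lemma}

This is an analogue of Szeg\H o's theorem. Meixner--Pollaczek polynomials were used in a related way for the weight $e^{-|s|}$ in \cite{BK}. Their link with Laguerre functions is classical \cite{Koo}.

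\begin{proof}
\emph{A solvable weight.} The Meixner--Pollaczek polynomials, defined by
\[
\sum_nP_n(y)\tau^n=(1-\i\tau)^{-1/2+\i y}(1+\i\tau)^{-1/2-\i y},
\]
are orthonormal for $\dd y/\cosh\pi y$ \cite[Section 9.7]{KLS}. By Darboux's method, $P_n(y)=O(n^{-1/2})$ locally uniformly on $\mathbb R$, and $P_n(\i\zeta)\sim\i^n(2n)^{\zeta-1/2}/\Gamma(\frac12+\zeta)$ for $\zeta>0$. The weight $W^0(s)=1/(4\cosh\gamma s)$ has orthonormal polynomials $2\sqrt\nu P_n(\nu s)$. Its kernel therefore satisfies
\begin{equation}\label{eq:K0}
K_N^0(\i a,-\i b)\sim\frac{2c_ac_b}{a+b},\qquad c_a=\frac{(2N)^{\nu a}}{\Gamma(\frac12+\nu a)}.
\end{equation}
From $|\Gamma(\frac12+\i y)|^2=\pi/\cosh\pi y$ we get $W(s)=|G(-\i s)|^2W^0(s)$, where
\[
G(\zeta)=\frac{\sqrt{2\pi}\,\beta^\zeta\,\Gamma((1+\zeta)/2)}{\Gamma(\frac12+\nu\zeta)\,\Gamma((1+\Delta\zeta)/2)}.
\]
By Stirling's formula, $G\to1$ at infinity in $\mathrm{Re}\,\zeta\ge0$. So $G$ and $1/G$ are bounded and holomorphic there.

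\emph{Mellin transform.} Let $\mathcal F_N\subset L^2(0,\infty)$ be spanned by the $\xi^ke^{-2N\xi}$ with $k<N$, and let $\mathsf P_N$ be the orthogonal projection onto it. The relation
\[
\int_0^\infty f(\xi)\,\xi^{\nu\zeta-1/2}\,\dd\xi=(2N)^{-\nu\zeta}\,\Gamma(\tfrac12+\nu\zeta)\,p(\i\zeta)
\]
defines a bijection between $f\in\mathcal F_N$ and polynomials $p$ of degree less than $N$. By Plancherel's theorem,
\[
2\nu\int|p|^2W^0\,\dd s=\|f\|^2,\qquad2\nu\int|p|^2W\,\dd s=\langle f,\mathsf Gf\rangle .
\]
Here $\mathsf G$ is the Mellin multiplier $|G|^2$, which is bounded and bounded below. Let $k_{N,a}\in\mathcal F_N$ represent the functional $f\mapsto\int_0^\infty f\,\xi^{\nu a-1/2}\dd\xi=p(\i a)/c_a$. Then
\begin{equation}\label{eq:KG}
K_N(\i a,-\i b)=2\nu\,c_ac_b\,\langle k_{N,a},(\mathsf P_N\mathsf G\mathsf P_N)^{-1}k_{N,b}\rangle ,
\end{equation}
and $K_N^0$ is given by the same formula with $\mathsf G=1$. Let $k_a=\xi^{\nu a-1/2}1_{(0,1)}$. Then \eqref{eq:K0} says that $\langle k_{N,a},k_{N,b}\rangle\to\langle k_a,k_b\rangle$.

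\emph{Convergence of the projections.} The three-term recurrence of the Laguerre functions in the variable $4N\xi$ gives $\|\xi^jf\|\le(1+j/N)^j\|f\|$ for $f\in\mathcal F_N$. Since $j$ is arbitrary, we find, for all $\epsilon>0$ and $l\ge0$,
\[
\sup_{f\in\mathcal F_N,\ \|f\|=1}\int_{1+\epsilon}^\infty\xi^{2l}|f|^2\,\dd\xi\to0 .
\]
It follows that $\mathsf P_N\to0$ strongly on $L^2(1,\infty)$, and that $\|k_{N,a}-\mathsf P_Nk_a\|\to0$. As $\|k_{N,a}\|\to\|k_a\|$, both $\mathsf P_Nk_a$ and $k_{N,a}$ converge to $k_a$. The $k_a$ span a dense subspace of $L^2(0,1)$. Hence $\mathsf P_N$ converges strongly to the projection $\mathsf P$ onto $L^2(0,1)$.

The operators $\mathsf P_N\mathsf G\mathsf P_N+1-\mathsf P_N$ converge strongly and are uniformly bounded below, so their inverses converge strongly. The scalar product in \eqref{eq:KG} therefore tends to $\langle k_a,(\mathsf P\mathsf G\mathsf P)^{-1}k_b\rangle$.

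\emph{Evaluation of the limit.} The Mellin transform identifies $L^2(0,1)$ with the Hardy space of the right half-plane, and $k_a$ with the reproducing kernel at $a$. Multiplication by $G$ is invertible on this space. We have $\mathsf P\mathsf G\mathsf P=G^*G$ and $G^*k_a=G(a)k_a$. The limit is thus $\langle k_a,k_b\rangle/(G(a)G(b))$, and
\[
K_N(\i a,-\i b)\sim\frac{2c_ac_b}{(a+b)G(a)G(b)} .
\]
Since $c_a/G(a)=B_N(a)/\sqrt{2\pi}$, this is the claim.
\end{proof}

\begin{thebibliography}{99}
\bibitem{RS} A.~V. Razumov and Yu.~G. Stroganov, \emph{Spin chains and combinatorics}, J. Phys. A \textbf{34} (2001) 3185.
\bibitem{KMST} N.~Kitanine, J.~M. Maillet, N.~A. Slavnov and V.~Terras, \emph{Emptiness formation probability of the XXZ spin-1/2 Heisenberg chain at $\Delta=1/2$}, J. Phys. A \textbf{35} (2002) L385.
\bibitem{Can} L.~Cantini, \emph{Finite size emptiness formation probability of the XXZ spin chain at $\Delta=-1/2$}, J. Phys. A \textbf{45} (2012) 135207.
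\bibitem{ZF} A.~B. Zamolodchikov and V.~A. Fateev, \emph{A model factorized $S$-matrix and an integrable spin-1 Heisenberg chain}, Sov. J. Nucl. Phys. \textbf{32} (1980) 298.
\bibitem{Fat} V.~A. Fateev, \emph{A factorized $S$-matrix for particles of opposite parities and an integrable 21-vertex statistical model}, Sov. J. Nucl. Phys. \textbf{33} (1981) 761.
\bibitem{H13} C.~Hagendorf, \emph{Spin chains with dynamical lattice supersymmetry}, J. Stat. Phys. \textbf{150} (2013) 609.
\bibitem{H15} C.~Hagendorf, \emph{The nineteen-vertex model and alternating sign matrices}, J. Stat. Mech. (2015) P01017.
\bibitem{HMD} C.~Hagendorf and A.~Morin-Duchesne, \emph{Symmetry classes of alternating sign matrices in the nineteen-vertex model}, arXiv:1601.01859.
\bibitem{Idz} M.~Idzumi, \emph{Level two irreducible representations of $U_q(\widehat{sl}_2)$, vertex operators, and their correlations}, Int. J. Mod. Phys. A \textbf{9} (1994) 4449.
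\bibitem{BW} A.~H. Bougourzi and R.~A. Weston, \emph{$N$-point correlation functions of the spin-1 XXZ model}, Nucl. Phys. B \textbf{417} (1994) 439.
\bibitem{Kit} N.~Kitanine, \emph{Correlation functions of the higher spin XXX chains}, J. Phys. A \textbf{34} (2001) 8151.
\bibitem{DM} T.~Deguchi and C.~Matsui, \emph{Correlation functions of the integrable higher-spin XXX and XXZ spin chains through the fusion method}, arXiv:0907.0582.
\bibitem{DS} T.~Deguchi and J.~Sato, \emph{Quantum group $U_q(sl(2))$ symmetry and explicit evaluation of the one-point functions of the integrable spin-1 XXZ chain}, SIGMA \textbf{7} (2011) 056.
\bibitem{KNS} A.~Kl\"umper, D.~Nawrath and J.~Suzuki, \emph{Correlation functions of the integrable isotropic spin-1 chain: algebraic expressions for arbitrary temperature}, J. Stat. Mech. (2013) P08009.
\bibitem{KKW} T.~Kojima, H.~Konno and R.~Weston, \emph{The vertex-face correspondence and correlation functions of the fusion eight-vertex model I: the general formalism}, arXiv:math/0504433.
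\bibitem{DSZ} P.~Di Francesco, H.~Saleur and J.-B. Zuber, \emph{Generalized Coulomb-gas formalism for two-dimensional critical models based on $SU(2)$ coset construction}, Nucl. Phys. B \textbf{300} (1988) 393.
\bibitem{AM} F.~C. Alcaraz and M.~J. Martins, \emph{Conformal invariance and the operator content of the XXZ model with arbitrary spin}, J. Phys. A \textbf{22} (1989) 1829.
\bibitem{BF} P.~Bleher and V.~Fokin, \emph{Exact solution of the six-vertex model with domain wall boundary conditions. Disordered phase}, Comm. Math. Phys. \textbf{268} (2006) 223.
\bibitem{BL} P.~Bleher and K.~Liechty, \emph{Domain wall six-vertex model with half-turn symmetry}, Constr. Approx. \textbf{47} (2018) 141.
\bibitem{Dum} D.~Dumont, \emph{A combinatorial interpretation for the Schett recurrence on the Jacobian elliptic functions}, Math. Comp. \textbf{33} (1979) 1293.
\bibitem{Kup} G.~Kuperberg, \emph{Symmetry classes of alternating-sign matrices under one roof}, Ann. Math. \textbf{156} (2002) 835.
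\bibitem{Bax} R.~J. Baxter, \emph{Partition function of the eight-vertex lattice model}, Ann. Phys. \textbf{70} (1972) 193.
\bibitem{Skl} E.~K. Sklyanin, \emph{Some algebraic structures connected with the Yang--Baxter equation}, Funct. Anal. Appl. \textbf{16} (1982) 263 and \textbf{17} (1983) 273.
\bibitem{KRS} P.~P. Kulish, N.~Yu. Reshetikhin and E.~K. Sklyanin, \emph{Yang--Baxter equation and representation theory: I}, Lett. Math. Phys. \textbf{5} (1981) 393.
\bibitem{KR} A.~N. Kirillov and N.~Yu. Reshetikhin, \emph{Exact solution of the integrable XXZ Heisenberg model with arbitrary spin. I}, J. Phys. A \textbf{20} (1987) 1565.
\bibitem{BR} O.~Bratteli and D.~W. Robinson, \emph{Operator algebras and quantum statistical mechanics 2}, 2nd ed., Springer, 1997.
\bibitem{BJMST} H.~Boos, M.~Jimbo, T.~Miwa, F.~Smirnov and Y.~Takeyama, \emph{Traces on the Sklyanin algebra and correlation functions of the eight-vertex model}, J. Phys. A \textbf{38} (2005) 7629.
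\bibitem{ICK} A.~G. Izergin, D.~A. Coker and V.~E. Korepin, \emph{Determinant formula for the six-vertex model}, J. Phys. A \textbf{25} (1992) 4315.
\bibitem{Car} L.~Carlitz, \emph{Some orthogonal polynomials related to elliptic functions}, Duke Math. J. \textbf{27} (1960) 443.
\bibitem{FF} P.~Flajolet and J.~Fran\c con, \emph{Elliptic functions, continued fractions and doubled permutations}, European J. Combin. \textbf{10} (1989) 235.
\bibitem{NT} G.~Niccoli and V.~Terras, \emph{Antiperiodic XXZ chains with arbitrary spins: complete eigenstate construction by functional equations in separation of variables}, Lett. Math. Phys. \textbf{105} (2015) 989.
\bibitem{BK} P.~Bizeul and B.~Klartag, \emph{Polynomial approximation in $L^2$ of the double exponential via complex analysis}, arXiv:2502.07448.
\bibitem{Koo} T.~H. Koornwinder, \emph{Meixner--Pollaczek polynomials and the Heisenberg algebra}, J. Math. Phys. \textbf{30} (1989) 767.
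\bibitem{KLS} R.~Koekoek, P.~A. Lesky and R.~F. Swarttouw, \emph{Hypergeometric orthogonal polynomials and their $q$-analogues}, Springer, 2010.
\end{thebibliography}

\end{document}
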